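\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bo}{\ensuremath{\mathrm{box}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Boxicity and clique minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
We prove that graphs with no $K_t$-minor have boxicity $O(t\log t)$,
and that this is best possible up to a constant factor. The previous
upper and lower bounds were $O(t^2\log t)$ and
$\Omega(t\sqrt{\log t})$. It follows that a graph with Colin de
Verdi\`ere invariant $\mu$ has boxicity $O(\mu\log\mu)$, and that the
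maximum dimension of a poset whose comparability graph has no
$K_t$-minor is $\Theta(t\log t)$. Along the way we show that, for some
constant $C$, every $Ct$-connected graph with no $K_t$-minor has at
most $t^{1+o(1)}$ vertices.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{box} of $\mathbb{R}^d$ is a product of $d$ closed intervals.
The \emph{boxicity} $\bo(G)$ of a graph $G$, a parameter due to
Roberts~\cite{Rob69}, is the least $d\ge1$ for which one can assign a
box of $\mathbb{R}^d$ to each vertex, so that two boxes meet exactly
when their vertices are adjacent. Projecting on the axes, we see that
$\bo(G)\le d$ if and only if $G$ has $d$ interval supergraphs such that
each pair of non-adjacent vertices of $G$ is \emph{separated} (that
is, non-adjacent) in one of them.

\smallskip

Planar graphs have boxicity at most three~\cite{Tho86}. For graphs of
Euler genus $g$, Esperet~\cite{Esp16} obtained the bound
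$O(\sqrt g\log g)$, which Scott and Wood~\cite{SW20} lowered to the
optimal $O(\sqrt{g\log g})$. Much less was known for graphs with no
$K_t$-minor. Esperet and Joret~\cite{EJ13} proved the bound
$O(t^4(\log t)^2)$. Esperet and Wiechert~\cite{EW18} improved it to
$O(t^2\log t)$, and this has remained the best upper bound
(see~\cite{Itw26}). The best lower bound was
$\Omega(t\sqrt{\log t})$~\cite{Esp16}. We close this gap.

\begin{thm}\label{th:main}
For $t\ge 3$, the maximum boxicity of a graph with no $K_t$-minor is
$\Theta(t\log t)$.
\end{thm}

A graph of Euler genus $g\ge 2$ excludes a clique minor of order
$O(\sqrt g)$. Theorem~\ref{th:main} thus says that the bound
$O(\sqrt g\log g)$ of~\cite{Esp16} holds under this much weaker
assumption, and that it then becomes optimal.

The relation between the boxicity and the Colin de Verdi\`ere invariant
$\mu(G)$~\cite{Col90} was also studied in~\cite{Esp16}, where it was
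observed that $\bo(G)=O(\mu(G)^4(\log\mu(G))^2)$. Since $G$ has no
clique minor of order $\mu(G)+2$, we obtain the following.

\begin{cor}\label{cor:mu}
Every graph $G$ with $\mu(G)\ge2$ has boxicity $O(\mu(G)\log\mu(G))$.
\end{cor}

The examples of~\cite{Esp16} show that this is within a factor
$O(\sqrt{\log\mu(G)})$ of the truth. We leave this last factor open.

\medskip

One of our ingredients may be of independent interest. B\"ohme,
Kawarabayashi, Maharry and Mohar~\cite{BKMM09} proved that graphs with
no $K_t$-minor and with large enough connectivity, linear in $t$, have
bounded order. Their bound comes from the graph minor structure
theorem. Norin and Postle~\cite{NP23} proved the bound
$O(t(\log t)^{7/4})$ when the connectivity is $\Omega(t(\log t)^\beta)$
with $\beta>1/4$. They asked whether a bound $t(\log t)^{O(1)}$, or at
least $t^{1+o(1)}$, holds for smaller $\beta$. We prove the second
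bound for linear connectivity.

\begin{thm}\label{th:conn}
There is a constant $c$ such that for large $t$, every
$10^{40}t$-connected graph with no $K_t$-minor has at most
$t\exp((\log\log t)^c)$ vertices.
\end{thm}

The proof of Theorem~\ref{th:main} goes as follows. We order the
vertices, and give each of them a small random set of coordinates,
as in the work of F\"uredi and Kahn~\cite{FK86} on poset dimension
(see~\cite{ACM14,GMNS26,MM26} for later results on degenerate and
bounded degree graphs). This costs a factor $\log t$ on top of the
degeneracy, so it cannot by itself give less than $t(\log t)^{3/2}$.
To do better, we remove the vertices in blocks of $t^{1+o(1)}$ vertices
with only $O(t)$ neighbors (Section~\ref{sec:conn}). We then cut each
block into vertices of degree $O(t)$ and a few sets of size
$O(t\log t)$ (Section~\ref{sec:small}), inside which one coordinate per
vertex suffices. In both steps we build a large clique minor by linking
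many small ones, a strategy taken from Norin, Postle and
Song~\cite{NPS23} and Delcourt and Postle~\cite{DP25}. The box
representation is constructed in Section~\ref{sec:box}.

\section{Partitions and expansion}\label{sec:tools}

Throughout the paper, $t$ is larger than a suitable absolute constant,
and asymptotic notation refers to $t\to\infty$. Logarithms are natural,
and we write
\[
L=\log t\qquad\text{and}\qquad \xi=\exp(L^{1/100}).
\]
No attempt is made to optimize the constants.

The order of $G$ is denoted by $|G|$. The \emph{neighbors} of a set $S$
are the vertices outside $S$ with a neighbor in $S$. They form the set
$N(S)$, and $N[S]=S\cup N(S)$. We write $\Gamma(S)$ for the set of all
vertices, in $S$ or not, with a neighbor in $S$. A \emph{separation} of
$G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between
$A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$. A
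\emph{model} of $K_t$ is a family of $t$ disjoint, connected and
pairwise adjacent \emph{branch sets}.

Besides the theorems of Menger and K\H{o}nig and the Chernoff bounds,
we use the following results.

\begin{thm}\label{th:known}
There is a constant $c_1\ge1$ such that every graph $G$ with no
$K_t$-minor has the following properties.
\begin{enumerate}
\item[(a)] \cite{Kos84,Tho84} It has at most $c_1t\sqrt L\,|G|$ edges.
\item[(b)] \cite{NP23} There are at most
  $c_1t\sqrt{L|A||B|}+t(|A|+|B|)$ edges between any two disjoint sets
  $A,B$.
\item[(c)] \cite{AST90} It has a separation $(A,B)$ of order at most
  $t^{3/2}\sqrt{|G|}$ with
  $|A\setminus B|,|B\setminus A|\le\frac23|G|$.
\end{enumerate}
Moreover, the following hold for all graphs.
\begin{enumerate}
\item[(d)] \cite{Mad72} A graph of average degree at least $4k$ has a
  $k$-connected subgraph.
\item[(e)] \cite{TW05} In a $10k$-connected graph, any $k$ disjoint
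  pairs of vertices can be joined by $k$ disjoint paths.
\end{enumerate}
\end{thm}

With $c_2=c_1^2$, item (b) has the following immediate consequence.

\begin{lem}\label{lem:np}
Let $A,B$ be disjoint sets in a graph with no $K_t$-minor. If
$|A|\le n$ and there are at least $3tn$ edges between $A$ and $B$, then
$n\le c_2L|B|$.
\end{lem}

The greedy algorithm for set cover gives the next lemma.

\begin{lem}\label{lem:dom}
If every vertex of a non-empty set $A$ has at least $d$ neighbors in a
set $B$, then $A\subseteq\Gamma(F)$ for some $F\subseteq B$ with
$|F|\le 1+(|B|/d)\log|A|$.
\end{lem}

The following is a vertex analogue of the sampling lemma of Karger,
Klein and Tarjan~\cite{KKT95}. An edge \emph{crosses} a partition if
its ends are in different parts.

\begin{lem}\label{lem:perc}
Let $G$ be a graph with $m$ edges, and let $R$ contain each vertex
independently with probability $p>0$. There is a partition $\cP(R)$ of
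$V(G)$, determined by $R$, such that each part is a singleton or is
contained in $N(Q)$ for some component $Q$ of $G[R]$, with distinct
components for distinct parts, and such that the expected number of
crossing edges is at most $|G|/p+2pm$.
\end{lem}

\begin{proof}
Fix a linear order on $V(G)$. Label each vertex of $N(R)$ with the
least vertex in the union of the components of $G[R]$ adjacent to it.
Vertices with the same label form a part, and unlabelled vertices form
singletons.

Let $xy$ be an edge with $x,y\in R'\subseteq V(G)$, and let $r$ be the
least vertex of its component in $G[R']$. Call $xy$ \emph{bad for $R'$}
if one of $x,y$ lies on every path of $G[R']$ from the other to $r$.
Such an edge belongs to every breadth-first search tree of the
component rooted at $r$, so at most $|R'|$ edges are bad for $R'$.

Let $E_{xy}$ be the event that $xy$ is bad for $R\cup\{x,y\}$. It is
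independent of whether $x$ and $y$ are in $R$, so
$p^2\sum_{xy}\Pr(E_{xy})\le\mathbb{E}|R|=p|G|$. If $x,y\notin R$ and
$E_{xy}$ fails, then $x$ and $y$ both have label $r$. Finally, the
expected number of edges meeting $R$ is at most $2pm$.
\end{proof}

Lin~\cite{Lin26}, improving on~\cite{DP25}, proved that a graph with no
$K_t$-minor and average degree at least $Ct$ has a dense subgraph of
order $O(t\log t)$. We need a partition into such subgraphs. Let
$K=25c_2tL$.

\begin{lem}\label{lem:part}
The vertex set of a graph $G$ with no $K_t$-minor has a partition into
parts of size at most $K$, with at most $200t|G|$ crossing edges.
\end{lem}

\begin{proof}
Let $n=|G|$ and $h=24t$. Color the vertices uniformly at random with
$2h$ colors, let $R_1,\dots,R_h$ be the first $h$ color classes, and let
$A$ be the union of the others. Call a part \emph{big} if it has more
than $K$ vertices.

Suppose that with probability at least $1/2$, the big parts of
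$\cP(R_1)$ cover more than $n/2$ vertices. For each $i$ and each big
part of $\cP(R_i)$, contract the corresponding component of $G[R_i]$.
This creates a set $B$ of at most $hn/K$ vertices. Given $R_i$, a vertex
outside $R_i$ is in $A$ with probability at least $1/2$. So the expected
number of edges between $A$ and $B$ is at least $hn/8=3tn$, which
contradicts Lemma~\ref{lem:np}.

By Lemma~\ref{lem:perc} and Theorem~\ref{th:known}(a), the expected
number of edges crossing $\cP(R_1)$ is at most $49tn$. Hence, for some
outcome, at most $98tn$ edges cross and the big parts cover at most
$n/2$ vertices. We keep the other parts, and apply induction to the
union of the big parts.
\end{proof}

Say that $G$ is an \emph{$\alpha$-expander} if for every partition of
$V(G)$ into two sets $S,S'$ of size at least $t$, there is a matching of
size at least $\alpha\min(|S|,|S'|)$ between $S$ and $S'$. We find
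expanders by a variant of an argument of Koml\'os and
Szemer\'edi~\cite{KS94}.

\begin{lem}\label{lem:exp}
Let $0<\gamma\le1/10$ and $|G|\ge t$. There are sets
$\partial\subseteq W\subseteq V(G)$ such that $|W|\ge t$,
$|\partial|\le2\gamma|W|$, $N(W\setminus\partial)\subseteq\partial$, and
$G[W]$ is an $\alpha$-expander for
$\alpha=\gamma/(5\log^2(e|W|/t))$.
\end{lem}

\begin{proof}
Let $f(x)=\gamma(1+1/\log(ex/t))$, a decreasing function of $x\ge t$.
Among the pairs $\partial\subseteq W$ with $w=|W|\ge t$,
$|\partial|\le f(w)w$ and $N(W\setminus\partial)\subseteq\partial$,
choose one with $w$ minimum. The pair with $W=V(G)$ and
$\partial=\emptyset$ is a candidate.

If $G[W]$ is not an $\alpha$-expander, then by K\H{o}nig's theorem it
has a separation $(A,B)$ of order $z<\alpha a$, where
$t\le a=|A|\le b=|B|$. Note that $a\le2w/3$ and $b<w$. By minimality,
$(\partial\cap A)\cup(A\cap B)$ has more than $f(a)a$ vertices, and
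similarly for $B$. Hence $f(w)w+2z>f(a)a+f(b)b$, and
\[
2z>(f(a)-f(w))\,a\ge\frac{\gamma\log(3/2)}{\log^2(ew/t)}\,a\ge2\alpha a,
\]
a contradiction.
\end{proof}

\section{The order of highly connected graphs}\label{sec:conn}

We first show that dense graphs with no $K_t$-minor have small
separators, even when they are too small for
Theorem~\ref{th:known}(c) to say anything.

\begin{lem}\label{lem:seeds}
Let $L\le\Lambda\le t^{1/20}$. If $G$ is a $(1/\Lambda)$-expander with no
$K_t$-minor, $n\le t^4$ vertices and at least $400tn$ edges, then
$n<t\Lambda^{16}$.
\end{lem}

\begin{proof}
Suppose that $n\ge t\Lambda^{16}$. Delete the edges crossing the
partition of Lemma~\ref{lem:part}, and then repeatedly delete vertices
of degree less than $t$. We obtain a subgraph $G'$ with at least $199tn$
edges and all degrees between $t$ and $K$. Make each vertex of $G'$ a
\emph{seed} with probability $p=\Lambda^{-7}$. By the inequalities of
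Chernoff and Chebyshev, we can assume that there are at most $2pn$
seeds, that each vertex is adjacent in $G'$ to at most $2pK$ seeds, and
that there is a set $E$ of $m=\lceil p^2tn/2\rceil$ edges of $G'$
between seeds.

Put each seed in one of $h=\lceil10\sqrt m\,\rceil$ groups, uniformly at
random. Count the edges of $E$ inside a group, together with the pairs
of edges of $E$ joining the same two groups. The expected total is at
most $m/h+m^2/h^2+2pKm/h\le m/10$. Fix groups for which it is at most
$m/10$.

We now connect the groups one at a time. We maintain a partition of
$V(G)$ into a set $Y$ (the seeds and the vertices used so far), a set
$D$ (initially empty), and a set $U$. Before treating a group, as long
as some non-empty $S\subseteq U$ with $|S|\le|U|/2$ has at most
$|S|/(2\Lambda)$ neighbors in $U$, we move $S$ to $D$. After this,
$G[U]$ has diameter at most $22\Lambda^2$, since $\log n\le4\Lambda$. A
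seed of the group is \emph{lost} if it has no neighbor in $U$. We join
the other seeds of the group into a connected set by shortest paths of
$G[U]$, and move these paths to $Y$. Thus $|Y|\le50\Lambda^2pn$ at all
times.

We claim that $|D|\le n/\Lambda^3$ at all times. The set $D$ always has
at most $|D|/(2\Lambda)$ neighbors in $U$. If the claim holds before a
move, then $|D|\le0.6n$ after it. So either $|D|<t$, or by expansion
$2|D|/(3\Lambda)\le|Y|+|D|/(2\Lambda)$. In the latter case
$|D|\le6\Lambda|Y|\le n/\Lambda^3$, as claimed.

A lost seed has at least $t$ neighbors in $G'$, all in $Y\cup D$. So at
most $2pK|Y\cup D|/t$ seeds are lost, and they meet at most
$8p^2K^2n/(t\Lambda^3)=o(m)$ edges of $E$. We have found a minor with at
most $h$ vertices and at least $m/2$ edges. Since
$m/(2h)\ge p\sqrt{tn}/32\ge tL/32$, this contradicts
Theorem~\ref{th:known}(a).
\end{proof}

\begin{lem}\label{lem:sep}
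Let $L\le\Lambda\le t^{1/200}$, and let $G$ have no $K_t$-minor and
minimum degree at least $1000t$. There is a set $Z$ of at most
$|G|/\Lambda$ vertices such that each component of $G-Z$ has at most
$t\Lambda^{100}$ vertices.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:exp} with $\gamma=\Lambda^{-3}$, delete $W$, and
repeat until fewer than $t$ vertices remain. The union $Z_0$ of the sets
$\partial$ has size at most $2|G|/\Lambda^3$, and each set
$W\setminus\partial$ has all its neighbors in $Z_0$.

Each set $W$ has size $w\le t^4$. Indeed, otherwise
Theorem~\ref{th:known}(c) gives $\alpha w/4\le t^{3/2}\sqrt w$, that is,
$\sqrt w\le20t^{3/2}\Lambda^3\log^2(ew/t)$, which is false for $w>t^4$.
Consequently $G[W]$ is a $\Lambda^{-6}$-expander. By
Lemma~\ref{lem:seeds}, if $w>t\Lambda^{100}$ then $G[W]$ has fewer than
$400tw$ edges. Let $M$ be the union of the sets $W\setminus\partial$
with $w>t\Lambda^{100}$. Then $G[M]$ has at most $450t|M|$ edges, so at
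least $100t|M|$ edges join $M$ to $Z_0$. By Lemma~\ref{lem:np},
$|M|\le c_2L|Z_0|$, and we can take $Z=Z_0\cup M$.
\end{proof}

The next lemma adapts the reduction lemma for
element-connectivity~\cite{HO96,CK14}.

\begin{lem}\label{lem:red}
Let $X\subseteq V(G)$ be the vertex set of a non-empty union of disjoint
$2q$-connected subgraphs, called clusters. Suppose that no separation
$(A,B)$ of order less than $q$ \emph{splits} $X$, meaning that $X$ meets
both $A\setminus B$ and $B\setminus A$. Then $G$ has a $q$-connected
minor on $|X|$ vertices.
\end{lem}

\begin{proof}
It suffices to show that any edge $uv$ with an end outside $X$ can be
deleted or contracted while preserving the hypothesis. Indeed, after
also deleting isolated vertices, we then end up with $V(G)=X$.

Suppose not. Then $G-uv$ has a separation $(A,B)$ of order less than $q$
that splits $X$, with $u\in A\setminus B$ and $v\in B\setminus A$. Also,
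$G$ has a separation $(C,D)$ of order at most $q$ that splits $X$, with
$u,v\in C\cap D$. Each cluster lies on one side of each of these
separations, and has a vertex outside $(A\cap B)\cup(C\cap D)$. So, up
to exchanging $C$ and $D$, the set $X$ meets both
$(A\setminus B)\cap(C\setminus D)$ and
$(B\setminus A)\cap(D\setminus C)$. Now $(A\cap C,B\cup D)$ and
$(B\cap D,A\cup C)$ are separations of $G$, as their separators contain
$u$ and $v$ respectively. Both split $X$, and their orders add up to at
most $2q-1$, a contradiction.
\end{proof}

\begin{lem}\label{lem:star}
Let $L\le\Lambda\le t^{1/10}$ and let $q\ge t$ be an integer. Let $G$ have
no $K_t$-minor and let $Z\subseteq V(G)$. Suppose that every non-empty
set disjoint from $Z$ has at least $50q$ neighbors, and that $G-Z$ has no
$q$-connected minor on more than $t\Lambda$ vertices. Then
$|G|\le\Lambda^{10}|Z|$.
\end{lem}

\begin{proof}
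Take a maximal family of disjoint $10q$-connected subgraphs of $G-Z$,
called clusters, and let $X$ be the set of their vertices. By
Theorem~\ref{th:known}(d), the set $M=V(G)\setminus(X\cup Z)$ sends at
least $10q|M|$ edges to $X\cup Z$. So $|M|\le c_2L|X\cup Z|$ by
Lemma~\ref{lem:np}, and it suffices to show that $|X|\le\Lambda^8|Z|$.

Two clusters are \emph{equivalent} if they lie on the same side of every
separation of $G-Z$ of order less than $q$. By Lemma~\ref{lem:red}, the
clusters of an equivalence class have at most $t\Lambda$ vertices in
total. Choose representatives $D_1,\dots,D_r$ of the classes, so that
$|X|\le rt\Lambda$.

Start with the single set $V(G)\setminus Z$. As long as one of our sets
$S$ contains two representatives, take a separation $(A,B)$ of $G-Z$ of
order less than $q$ that has them on different sides, and replace $S$ by
$S\cap A$ and $S\cap B$. We obtain sets $V_1,\dots,V_r$ with
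$V(D_i)\subseteq V_i$, such that every edge of $G-Z$ lies inside some
$V_i$ and $\sum_i|V_i|\le|G-Z|+qr$. Let $\partial_i$ be the set of
vertices of $V_i$ that belong to another $V_j$. Then
$\sum_i|\partial_i|\le2qr$, so $|\partial_i|\le4q$ for at least $r/2$
indices $i$. The sets $V_i\setminus\partial_i$ are disjoint, and
$N(V_i\setminus\partial_i)\subseteq\partial_i\cup Z$.

Fix $i$ with $|\partial_i|\le4q$. By the hypothesis on $Z$ and Menger's
theorem, $G-\partial_i$ contains $3t$ disjoint paths from
$D_i-\partial_i$ to $Z$. We can assume that each meets $D_i$ only in its
first vertex and $Z$ only in its last, so that the paths lie in
$(V_i\setminus\partial_i)\cup Z$. Let $A_i$ be the set of their first
vertices.

After deleting $\partial_i$, $A_i$ and at most $t$ further vertices from
$D_i$, we are left with a $t$-connected graph of order at most
$t\Lambda$, in which every vertex of $A_i$ has at least $t$ neighbors.
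This graph has diameter at most $3\Lambda$. By Lemma~\ref{lem:dom}, it
contains a connected set of size at most $\Lambda^4$ adjacent to every
vertex of $A_i$. So we can greedily find $\lfloor t/\Lambda^4\rfloor$
disjoint such sets.

For all these $i$, contract each of these sets to a vertex, and each
path onto its end in $Z$. We obtain at least $rt/(4\Lambda^4)$ vertices
with $3t$ neighbors in $Z$ each. By Lemma~\ref{lem:np},
$rt\le4c_2L\Lambda^4|Z|$, and so $|X|\le\Lambda^8|Z|$.
\end{proof}

\begin{lem}\label{lem:many}
Let $L\le\Lambda\le t^{1/3000}$ and let $q\ge20t$ be an integer. Let $G$
be a $50q$-connected graph with no $K_t$-minor and
$|G|\ge t\Lambda^{1200}$. Then $G$ has at least $\Lambda$ disjoint
subgraphs of order at most $t\Lambda^{1100}$, each with a $q$-connected
minor on more than $t\Lambda$ vertices.
\end{lem}

\begin{proof}
Let $Z_0$ be given by Lemma~\ref{lem:sep}, applied with $\Lambda^{11}$.
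Suppose that we have found fewer than $\Lambda$ of the subgraphs. Let $Z$
consist of their vertices, of $Z_0$, and of $50q$ arbitrary vertices.
Since $q\le tL$ by Theorem~\ref{th:known}(a), we have
$|Z|<|G|/\Lambda^{10}$. Since $|Z|\ge50q$, every non-empty set disjoint
from $Z$ has at least $50q$ neighbors. By Lemma~\ref{lem:star}, some
component of $G-Z$ has a $q$-connected minor on more than $t\Lambda$
vertices, and this component is our next subgraph.
\end{proof}

We also need an easy case of the vertex sampling theorem
of~\cite{CGGHK17}. Similar arguments appear in recent work on list
coloring, see~\cite{PW26}.

\begin{lem}\label{lem:split}
For large $k$, the vertex set of a $k$-connected graph $G$ of order
$n\le k^{5/4}$ has a partition $V_1,V_2$ such that, for $i=1,2$, we have
$|V_i|\ge n/3$, every vertex of $G$ has at least $k/3$ neighbors in
$V_i$, and $G[V_i]$ has connectivity at least $k/20$.
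\end{lem}

\begin{proof}
Consider non-empty sets $F,F'$ of size at most $\sqrt k$ with
$\Gamma(F)\cup\Gamma(F')=V(G)$. By Menger's theorem there are $k$
disjoint paths from $\Gamma(F)$ to $\Gamma(F')$, and we can choose them
with at most two vertices each. Take a uniformly random partition. With
high probability the first two properties hold, and for all $F,F'$ and
$i$, at least $k/5$ of these paths lie in $V_i$.

Suppose that $|Y|<k/20$ and that $Q$ is one of several components of
$G[V_i]-Y$. By Lemma~\ref{lem:dom}, there is
$F_0\subseteq V_i\setminus Y$ with $|F_0|\le\sqrt k$ and
$\Gamma(F_0)=V(G)$. The sets $F=F_0\cap V(Q)$ and $F'=F_0\setminus F$ are
non-empty, and one of their paths lies in $V_i\setminus Y$. This
connects $F$ to $F'$ in $G[V_i]-Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conn}]
Let $t_0=t$ and $\lambda_0=10^{40}$, and define
\[
m_j=\lceil\sqrt{\lambda_j}\,\rceil,\qquad
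t_{j+1}=2\lceil t_j/m_j\rceil,\qquad
\lambda_{j+1}=\lambda_j^{4/3}.
\]
Let $J$ be least with $\lambda_J\ge L$. Then $J=O(\log\log L)$, and
$t/L^2\le t_j\le t$ for $j\le J$. Let $\Lambda_J=L$ and
$\Lambda_j=\Lambda_{j+1}^{10^7}$, so that
$\Lambda_0\le\exp((\log L)^{O(1)})$. We prove by downward induction on
$j$ that every graph with no $K_{t_j}$-minor and connectivity at least
$\lambda_jt_j$ has at most $t_j\Lambda_j$ vertices. For $j=J$ there is
no such graph, by Theorem~\ref{th:known}(a).

Let $G$ be a counterexample for some $j<J$, and write
$\Lambda=\Lambda_{j+1}$. We apply the previous lemmas with $t_j$ in place
of $t$. Let $q_1=\lfloor\lambda_jt_j/50\rfloor$. By
Lemma~\ref{lem:many} with parameter $\Lambda^{2401}$, the graph $G$ has a
$q_1$-connected minor $G_1$ with
$t_j\Lambda^{2401}<|G_1|\le t_j^{5/4}$. Let $V_1,V_2$ be the partition of
$V(G_1)$ given by Lemma~\ref{lem:split}, and let
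$q_2=\lfloor q_1/1000\rfloor$. Note that
\[
q_2\ge\lambda_jt_j/10^5\ge3\lambda_j^{5/6}t_j\ge\lambda_{j+1}t_{j+1}.
\]
By Lemma~\ref{lem:many} with parameter $\Lambda^2\ge m_j^2$, the graph
$G_1[V_1]$ has $m_j^2$ disjoint subgraphs, each with a $q_2$-connected
minor on more than $t_{j+1}\Lambda$ vertices. By induction, each contains
a model of $K_{t_{j+1}}$.

Divide $t_j$ labels into $m_j$ classes of size at most $t_{j+1}/2$. For
each pair of classes take one of the models, and give the labels of the
two classes to distinct branch sets of it. Any two labels now occur in a
common model, and at most $t_jm_j$ branch sets are labelled. Choose two
neighbors in $V_2$ for each of them, all distinct. Since
$q_1/20\ge10t_jm_j$, Theorem~\ref{th:known}(e) provides disjoint paths in
$G_1[V_2]$ that chain together the branch sets of each label. This gives
a $K_{t_j}$-minor, a contradiction.
\end{proof}

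We will use the theorem in the following form. Let
$k_0=50\cdot10^{40}t$.

\begin{cor}\label{cor:block}
Let $H$ be a non-empty graph with no $K_t$-minor, and let $Z$ be a set of
at most $|H|/t$ vertices. There is a non-empty set $\Omega$ disjoint from
$Z$ with $|\Omega|\le t\xi$ and $|N(\Omega)|<k_0$.
\end{cor}

\begin{proof}
Let $q=10^{40}t$ and $\Lambda=\xi^{1/11}$. By Theorem~\ref{th:conn}, $H$
has no $q$-connected minor on more than $t\Lambda$ vertices. As
$|H|>\Lambda^{10}|Z|$, Lemma~\ref{lem:star} yields a non-empty set
$\Omega$ disjoint from $Z$ with $|N(\Omega)|<k_0$. Choose it minimal, and
let $v\in\Omega$. Then Lemma~\ref{lem:star} applies to the graph induced
by $N[\Omega]$ and the set $N(\Omega)\cup\{v\}$. It gives
$|\Omega|\le\Lambda^{10}k_0\le t\xi$.
\end{proof}

\section{Small sets with few neighbors}\label{sec:small}

In this section we can only afford to lose constant factors. We first
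show that $Ct^2\log t$ well-spread edges yield enough disjoint clique
minors to cover the edges of $K_{2t}$. The use of random branch sets at
the end of the proof goes back to Thomason~\cite{Tho84}. Let $T$ be the
power of two with $2t\le T<4t$, and let $[T]=\{1,\dots,T\}$.

\begin{lem}\label{lem:harvest}
There is an integer constant $C$ with the following property. Let $G$
have no $K_t$-minor and $n\ge CtL$ vertices, and let $V'$ be a set of at
least $0.9n$ vertices of degree at least $Ct$. Then there are sets
$S_1,\dots,S_r\subseteq[T]$, with $r\le16L$ and
$\sum_i|S_i|\le32t\sqrt L$, such that any two elements of $[T]$ lie in a
common $S_i$, and $G$ contains disjoint models of
$K_{|S_1|},\dots,K_{|S_r|}$ all of whose branch sets meet $V'$.
\end{lem}

\begin{proof}
We choose a small constant $\eps>0$, and then $C$ large in terms of
$\eps$. Let $k=Ct$. Each vertex of $V'$ sends \emph{arcs} to exactly $k$
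of its neighbors. For a set $P$, let $a(P)$ be the number of arcs inside
$P$, and let $\varphi(P)=\frac1{10}(|P|/K)^{1/4}$. Among the partitions
of $V(G)$ into parts of size at most $K$, choose one that maximizes
\[
\sum_P\big(a(P)-k\varphi(P)|P|\big).
\]
By Lemma~\ref{lem:part}, the maximum is at least
$0.9kn-400tn-0.1kn\ge0.79kn$. Call a part \emph{rich} if
$a(P)\ge k|P|/2$. Rich parts have at least $k/2$ vertices each, and
cover at least $n/2$ vertices in total.

\begin{claim}
Let $P$ be a rich part and $s=\lfloor\eps\sqrt{k|P|/L}\rfloor$. Then
$G[P]$ contains a model of a clique of order at least $s/4$, all of
whose branch sets meet $V'$.
\end{claim}

We only consider the arcs inside $P$, and the graph that they form on
$P$. Write $\varphi=\varphi(P)$, $\lambda=k/s$ and $m=|P|/s$. Since
$K\le kL$, we have $s\le\eps k(|P|/K)^{1/2}\le10\eps k\varphi$. In
particular $\lambda\ge1/\eps$. Also $\lambda m\ge L/\eps^2$ and
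$m\to\infty$.

\smallskip

We first find many disjoint connected sets, each adjacent to most of
$P$. Let $R_1,\dots,R_s$ be disjoint random subsets of $P$, where each
vertex independently joins each given $R_i$ with probability
$p=\sqrt\eps/s$. By Lemma~\ref{lem:perc}, the expected number of arcs
crossing $\cP(R_i)$ is at most
$2|P|/p+4pk|P|\le30\sqrt\eps\,k\varphi|P|$. Call $i$ \emph{good} if this
number is at most $300\sqrt\eps\,k\varphi|P|$. By Markov's inequality, we
can fix an outcome with at least $s/2$ good indices, in which at most
$20\sqrt\eps\,k|P|$ arcs meet $R=\bigcup_iR_i$.

By the choice of our partition, the number of arcs crossing $\cP(R_i)$
is at least $k\sum_{Q\in\cP(R_i)}|Q|(\varphi-\varphi(Q))$. If
$|Q|\le|P|/2$ then $\varphi-\varphi(Q)\ge0.15\varphi$. So for good $i$,
one part of $\cP(R_i)$ contains all but at most $2000\sqrt\eps|P|$
vertices of $P$. Let $D_i$ be this part with $R$ removed. Every vertex of
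$D_i$ is adjacent to a single connected set $Q_i\subseteq R_i$, and
$a(D_i)\ge a(P)-0.05k|P|$ if $\eps$ is small. Hence
$a(D_i\cap D_j)\ge0.4k|P|$ for all good $i,j$.

\smallskip

Now color $P\setminus R$ uniformly at random with colors $1,\dots,s$.
For good $i$, let $A_i$ be the set of vertices of $D_i$ of color $i$. The
sets $Q_i\cup A_i$ are disjoint and connected. Let $d_i(v)$ be the number
of arcs from $v$ to $D_i$, and let $E_i$ be the set of vertices $v$ with
$d_i(v)\ge k/10$ and no arc to $A_i$. For a set $A$, let $\delta(A,w)$ be
the number of arcs from $A$ to the vertex $w$. Call a good index $i$
\emph{typical} if
\[
|A_i|\le2m,\qquad |E_i|\le e^{-\lambda/20}|P|,\qquad
\sum_{w\in P}\big|\delta(A_i,w)-\delta(D_i,w)/s\big|\le0.1km .
\]
The expectations of the first two quantities are at most $m$ and
$e^{-\lambda/10}|P|$. That of the third is at most
$\sum_w\sqrt{\delta(D_i,w)/s}\le|P|\sqrt\lambda=km/\sqrt\lambda$. So each
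good index is typical with probability at least $0.9$, and with
probability at least $0.8$ there are at least $s/4$ typical indices.

If $i$ is typical and $j$ is good, then
$\sum_{v\in A_i}d_j(v)\ge0.4km-0.1km$. As $|A_i|\le2m$, at least $0.1m$
vertices $v\in A_i$ have $d_j(v)\ge k/10$. In particular $A_i$ meets
$V'$. If moreover $j\ne i$ and $A_i,A_j$ are not adjacent, then at least
$0.1m$ vertices of $E_j$ have color $i$. Condition on the color class
$j$, which determines $E_j$, and assume $|E_j|\le e^{-\lambda/20}|P|$.
Each other vertex has color $i$ independently with probability at most
$2/s$. So the probability that $0.1m$ vertices of $E_j$ have color $i$
is at most
\[
\big(20e\cdot e^{-\lambda/20}\big)^{0.1m}\le e^{-\lambda m/400}\le t^{-3}.
\]
Since $s=O(t)$, with high probability the sets $A_i$ with $i$ typical are
pairwise adjacent. This proves the claim.

\smallskip

For each rich part $P$, let $b_P$ be the largest power of two with
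$2b_P\le s/4$. Then $\frac{\eps}{20}\sqrt{k|P|/L}\le b_P<t$. For large
$C$ this gives $b_P\ge t/\sqrt L$ and
$\sum_Pb_P^2\ge\eps^2kn/(800L)\ge T^2$. Placing dyadic squares in order
of decreasing size, we can tile $[T]\times[T]$ with squares of sides
$b_P$, using each $P$ at most once. For a tile $I\times I'$, we take the
set $I\cup I'$, which has size at most $2b_P$. There are at most
$T^2L/t^2\le16L$ tiles, and their sides add up to at most
$T^2\sqrt L/t\le16t\sqrt L$.
\end{proof}

\begin{prop}\label{prop:small}
Let $H$ be a non-empty graph with no $K_t$-minor, at most $t\xi$
vertices, and minimum degree at least $4Ct$. There is a set
$I\subseteq V(H)$ with
\[
|I|\ge t/\xi^2,\qquad |N(I)|\le tL^{0.9},\qquad |N[I]|\le4CtL .
\]
\end{prop}

\begin{proof}
Suppose not, and let $y=\lceil t/\xi^2\rceil$ and $\theta=tL^{0.9}$. Then
every set of $y$ vertices has more than $\theta$ neighbors. Apply
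Lemma~\ref{lem:exp} with $\gamma=L^{-0.11}$. We have $|W|>4CtL$, since
otherwise $I=W\setminus\partial$ would do. Moreover, $H[W]$ is an
$\alpha$-expander for $\alpha=L^{-0.14}$.

For $F\subseteq V(H)$, write $W_F=W\cap\Gamma(F)$. Take a uniformly
random partition $V_1,V_2$ of $V(H)$. With high probability the
following hold.
\begin{enumerate}
\item[(i)] Both $V_1$ and $V_2$ contain at least a third of $W$, and
  every vertex has at least $Ct$ neighbors in $V_1$.
\item[(ii)] Every set of $y$ vertices has at least $\theta/4$ neighbors
  in $V_2$.
\item[(iii)] If $|F|\le t/L^2$ and $\theta\le|W_F|\le0.9|W|$, then
  $H[V_2]$ contains a matching of size at least $\alpha|W_F|/100$ between
  $W_F$ and $W\setminus W_F$.
\end{enumerate}
Indeed, in (iii) the graph $H$ contains such a matching of size at least
$\alpha|W_F|/9$. In (ii) and (iii) there are $e^{o(t)}$ sets to consider,
and each fails with probability $e^{-\Omega(t)}$. Fix such a partition.

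\begin{claim}
Let $|Y|\le tL^{0.7}$, and let $A,A'$ be disjoint subsets of
$W\setminus\partial$ of size $y$. There is a path from $A$ to $A'$ of
length at most $L^{0.16}$ whose inner vertices are in $V_2\setminus Y$.
\end{claim}

Call the vertices of $V_2\setminus Y$ \emph{free}. By (ii), fewer than
$y$ vertices have fewer than $\xi^2$ free neighbors. We build sets
$A=F_0\subseteq F_1\subseteq\cdots$ such that every vertex of $F_j$ can
be reached from $A$ in at most $3j$ steps, each step ending at a free
vertex. Note that $|W_{F_0}|\ge\theta$, as $N(A)\subseteq W$.

Suppose that $|W_{F_j}|\le0.9|W|$, and take the matching given by (iii).
Discard the edges that meet $Y$ or have an end with fewer than $\xi^2$
free neighbors. As $\alpha\theta=tL^{0.76}$, at least
$\alpha|W_{F_j}|/200$ edges remain. Let $B$ be the set of their ends
outside $W_{F_j}$. These are reached in $3j+2$ steps. By
Lemma~\ref{lem:dom}, we can add at most $1+2tL/\xi$ free vertices of
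$\Gamma(B)$ to $F_j$, to obtain a set $F_{j+1}$ with
$B\subseteq\Gamma(F_{j+1})$. Thus
$|W_{F_{j+1}}|\ge(1+\alpha/200)|W_{F_j}|$.

Since $|W|\le\theta\xi$, we reach $|W_{F_j}|>0.9|W|$ for some
$j=O(L^{0.15})$, and $|F_j|\le t/L^2$ throughout. Do the same starting
from $A'$. By (i), the two resulting subsets of $W$ have a common free
vertex, and the claim follows.

\smallskip

By (i), Lemma~\ref{lem:harvest} applies to $H[W\cap V_1]$ with
$V'=(W\setminus\partial)\cap V_1$. Choose a representative in $V'$ for
each branch set of the resulting models. Choose also distinct
\emph{roots} in $(W\setminus\partial)\cap V_2$, one for each label in
$[T]$.

We treat the models in turn. While at least $y$ labels of $S_i$ are not
yet attached to the $i$-th model, apply the claim to $y$ of their roots
and to the representatives of $y$ unused branch sets of this model. Here
$Y$ consists of all roots and all previous paths, so that
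$|Y|\le T+32tL^{0.66}\le tL^{0.7}$. The path attaches one more label to a
branch set of its own. When fewer than $y$ labels of $S_i$ remain, we
discard them.

At most $16Ly<t$ labels are discarded in total. For each of the other
labels, take the union of its root, its paths and its branch sets. These
sets form a model of a clique of order at least $T-t\ge t$, a
contradiction.
\end{proof}

\section{Boxicity of graphs with no clique minor}\label{sec:box}

We use interval graphs similar to those of~\cite{EW18}. Let
$R\subseteq V(G)$ be linearly ordered, and identify it with
$\{1,\dots,|R|\}$. Give each vertex $v$ the interval whose right end is
$v$ if $v\in R$ and $|R|+1$ otherwise, and whose left end is the least
element of $(N[v]\cap R)\cup\{|R|+1\}$. This defines an interval
supergraph $G_R$ of $G$, and
\begin{equation}\label{eq:sep}
\text{$G_R$ separates $u$ and $v$ if $u\in R$ precedes every vertex of
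$N[v]\cap R$.}
\end{equation}

Our first lemma leaves only few pairs to be separated. The partition in
its proof is that of van den Heuvel, Ossona de Mendez, Quiroz,
Rabinovich and Siebertz~\cite{HOQRS17}.

\begin{lem}\label{lem:cells}
Let $G$ have no $K_t$-minor. There are a partition of $V(G)$ into
\emph{cells} of size at most $t$, and a digraph on $V(G)$ of out-degree at
most $3t^2$, such that:
\begin{enumerate}
\item[(a)] if $v\to u$ is an arc, then $N[v]$ meets the cell of $u$;
\item[(b)] some $6t+1$ interval supergraphs of $G$ separate all pairs of
  vertices that are not joined by an arc.
\end{enumerate}
\end{lem}

\begin{proof}
We remove connected \emph{parts} from $G$ one at a time. We maintain that
the parts adjacent to any component $Q$ of the remaining graph are
pairwise adjacent, so that there are at most $t-2$ of them. To treat $Q$,
choose a root in it, and let the \emph{depth} of a vertex be its distance
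in $Q$ from the root. The new part $X$ consists of the root and, for each
part adjacent to $Q$, a shortest path of $Q$ from the root to a neighbor
of that part. Write $Q(X)=Q$. Give $X$ a color in $\{1,\dots,t\}$ not used
on the parts adjacent to $Q$. The vertices of $X$ of a given depth form a
cell. We proceed depth-first, so that the parts contained in $Q(X)$ are
consecutive.

For distinct $u\in X$ and $v\in Q(X)$, put $v\to u$ if $N[v]$ meets the
cell of $u$. For a given $v$ there are fewer than $t$ choices for $X$,
and at most three cells of $X$, so the out-degree is at most $3t^2$.

In the first interval graph, each vertex of a part $X$ gets the interval
spanned by the indices of the parts contained in $Q(X)$. This is a
supergraph of $G$. Up to symmetry, it leaves only the pairs with $u\in X$
and $v\in Q(X)$ for some $X$.

For each color and each residue modulo 3, let $R$ be the set of vertices
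whose part has this color and whose depth in their part has this residue.
Order $R$ by parts, and inside each part either by increasing or by
decreasing depth. This gives $6t$ graphs $G_R$. Let $u\in X$ and
$v\in Q(X)$ with $v\not\to u$, and consider the set $R$ containing $u$.
The set $N[v]\cap R$ has no vertex in a part earlier than $X$, by the
choice of colors. It meets at most one cell of $X$, and this is not the
cell of $u$. So \eqref{eq:sep} applies to one of the two orders.
\end{proof}

Given a linear order $\prec$ on $V(G)$ and non-adjacent vertices
$u\prec v$, let $N(u,v)=\{x\in N(v):x\prec u\}$.

\begin{lem}\label{lem:code}
Let $\cP$ be a partition of $V(G)$ into intervals of $\prec$. For each
$P\in\cP$, let $\cS(P)$ be a family of at most $m$ sets, each a union of
at most $s$ parts that precede $P$. Then some $2s\lceil\log_2(m+1)\rceil$
interval supergraphs of $G$ separate all non-adjacent pairs $u\prec v$
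such that $N(u,v)$ is contained in a member of $\cS(P)$, where $u\in P$.
\end{lem}

\begin{proof}
Let $w=\lceil\log_2(m+1)\rceil$. We give each part, in the order
$\prec$, a set of at most $w$ coordinates from $\{1,\dots,2sw\}$. The
parts of a member of $\cS(P)$ use at most half of the coordinates. So $w$
random coordinates are all used by this member with probability at most
$2^{-w}<1/m$. We can thus choose the coordinates of $P$ so that, for each
member of $\cS(P)$, one of them is used by no part of that member.

For each coordinate, let $R$ be the union of the parts using it, ordered
by $\prec$. For each pair $u\prec v$ as in the statement, one of these
sets contains $u$ and avoids $N(u,v)$, and \eqref{eq:sep} applies.
\end{proof}

We can now prove the upper bound in Theorem~\ref{th:main}. It suffices to
do so for large $t$.

\begin{thm}\label{th:up}
Every graph $G$ with no $K_t$-minor has boxicity $O(t\log t)$.
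\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:cells}, and call two vertices \emph{close} if they
are joined by an arc. It remains to separate the close pairs that are
non-adjacent in $G$.

\medskip\noindent\emph{Blocks.}
We remove the vertices of $G$ in \emph{blocks}. We maintain the set $U$
of remaining vertices, and a graph $H\supseteq G[U]$ with vertex set $U$.
Each edge of $H$ that is not in $G$ is assigned its own removed vertex,
adjacent in $G$ to both of its ends. These removed vertices are called
\emph{busy}. Thus $H$ is a minor of $G$, and there are at most $t^2|U|$
busy vertices. Each block will have fewer than $k_0$ neighbors in $H$
when it is removed, so each removed vertex has fewer than $k_0$ neighbors
in $U$.

Before choosing a block, we add edges to $H$ for as long as possible.
Then $N_G(v)\cap U$ is a clique of $H$ for every removed vertex $v$ that
is not busy. For $u\in U$, let $B(u)$ be the set of busy vertices close
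to $u$. Let $J(u)$ be the set of vertices of $U$ that are adjacent in $G$
to a removed vertex close to $u$. We claim that
\begin{equation}\label{eq:count}
\sum_{u\in U}\big(|B(u)|+|J(u)|\big)\le t^7|U| .
\end{equation}

Each arc between $U$ and a removed vertex contributes at most $k_0$ to
this sum, so the arcs leaving $U$ contribute $O(t^3|U|)$. Let $U'$ be the
union of the cells meeting $U$, so that $|U'|\le t|U|$. Take a maximal
set $E$ of pairs of vertices of $U'$, together with an assignment to
these pairs of distinct common neighbors outside $U'$. The graph
$(U',E)$ is a minor of $G$, so $|E|\le t^3|U|$. Hence only $O(t^3|U|)$
removed vertices are busy, in $U'$, or assigned to a pair of $E$. The
arcs leaving them contribute $O(t^6|U|)$.

Let $v$ be any other removed vertex, with $v\to u\in U$ and
$z\in N_G(v)\cap U$. By Lemma~\ref{lem:cells}(a), $v$ has a neighbor $x$
in the cell of $u$. By maximality, $x=z$ or $xz\in E$. So there are
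$O(t^4|U|)$ such pairs $(u,z)$, which proves \eqref{eq:count}.

Let $Z$ be the set of vertices $u\in U$ with $|B(u)|+|J(u)|>t^8$. Then
$|Z|\le|U|/t$, and we take the next block $\Omega$ from
Corollary~\ref{cor:block}. We write $H_\Omega$ for the current graph $H$,
and for $u\in\Omega$ we let $B(u)$ and $J(u)$ keep their current values.
We then delete $\Omega$ from $H$. The vertices assigned to deleted edges
cease to be busy.

\medskip\noindent\emph{Pieces.}
We cut each block $\Omega$ into \emph{pieces}, by repeatedly removing
from $H_\Omega[\Omega]$ either a vertex of degree less than $4Ct$ (a
\emph{small} piece), or a set given by Proposition~\ref{prop:small} (a
\emph{large} piece). Let $\prec$ be the reverse of the order of removal,
with an arbitrary order inside each piece. Blocks and pieces are
intervals of $\prec$.

For a piece $I\subseteq\Omega$, let $N^-(I)$ be the set of neighbors of
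$I$ in $H_\Omega$ that precede $I$, and let $N^-[I]=I\cup N^-(I)$. If $I$
is small, then $|N^-[I]|=O(t)$. If $I$ is large, then
$|N^-(I)|=O(tL^{0.9})$ and $|N^-[I]|=O(tL)$. Each block contains at most
$\xi^3$ large pieces.

\medskip\noindent\emph{Interval graphs.}
We apply Lemma~\ref{lem:code} five times. Below, $\Omega$ is the block
containing the part under consideration. When the part is a single vertex
$u$, each listed set is to be intersected with $\{x:x\prec u\}$.
\begin{enumerate}
\item The parts are the vertices. For $u$ we take the empty set, the sets
  $N_G(v)\cap V(H_\Omega)$ for $v\in B(u)$, and the sets $N^-[I]$ for the
  small pieces $I$ of $\Omega$. Here $s=O(t)$ and $m\le t^9$.
\item The parts are the blocks. For each $u\in\Omega$ and each
  $z\in J(u)\setminus\Omega$, with $z$ in the block $\Omega'$, we take the
  union of the blocks that meet $N_{H_{\Omega'}}[\Omega']$. Here
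  $s\le k_0$ and $m\le t^{10}$.
\item The parts are the vertices. If $u$ is in a large piece $I$, we take
  $N^-[I]$. Here $s=O(tL)$ and $m=1$.
\item The parts are the vertices. We take $N^-(I)$ for all large pieces
  $I$ of $\Omega$. Here $s=O(tL^{0.9})$ and $m\le\xi^3$.
\item The parts are the pieces. For each earlier large piece $I$ of
  $\Omega$, we take the union of the pieces that meet $N^-[I]$. Here
  $s=O(tL^{0.9})$ and $m\le\xi^3$.
\end{enumerate}
Since $\log\xi=L^{0.01}$, this gives $O(tL)$ interval graphs in total.

Let $u\prec v$ be close and non-adjacent, with $u$ in the block $\Omega$.
If $N(u,v)$ is empty or $v\in B(u)$, the pair is separated by (1).
Otherwise, let $z$ be the last vertex of $N(u,v)$. Either $v\in\Omega$,
or $v$ was removed before $\Omega$ and was not busy when $\Omega$ was
chosen. In the second case, $N(u,v)$ is a clique of $H_\Omega$ and
$z\in J(u)$.

Suppose that $v\notin\Omega$ and that $z$ lies in a block
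$\Omega'\ne\Omega$. Edges of $H$ persist until one of their ends is
removed, so $N(u,v)\subseteq N_{H_{\Omega'}}[\Omega']$, and the pair is
separated by (2).

In the remaining cases $N(u,v)\subseteq N^-[I]$ for a piece $I$ of
$\Omega$, namely the piece of $v$ if $v\in\Omega$, and the piece of $z$
otherwise. If $I$ is small, the pair is separated by (1). If $I$ is
large, it is separated by (3), (4) or (5), according to whether $u$ lies
in $I$, before $I$ or after $I$.
\end{proof}

For the lower bound we use the same graphs as in~\cite{Esp16}, but we
bound their clique minors directly rather than through their number of
edges. The computation is that of Bollob\'as, Catlin and
Erd\H{o}s~\cite{BCE80}; see also~\cite{NP23,Lin26}.

\begin{prop}\label{prop:low}
There are graphs with no $K_t$-minor and boxicity $\Omega(t\log t)$.
\end{prop}

\begin{proof}
Let $n=\lfloor tL/10\rfloor$, and let $G_n$ be the random bipartite graph
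with $n$ vertices on each side and edge probability $p=1/\log n$. With
high probability, the poset of height two with comparability graph $G_n$
has dimension $\Omega(n)$~\cite{EKT91}. The dimension of a poset is at
most twice the boxicity of its comparability graph~\cite{ABC11}, so
$\bo(G_n)=\Omega(n)$.

A model of $K_t$ in $G_n$ has at least $t/2$ branch sets of size at most
$4n/t\le0.4\log n$. Two given disjoint sets of at most this size are
non-adjacent with probability at least
$(1-p)^{0.16\log^2n}\ge n^{-1/2}$, and these events are independent for
different pairs of branch sets. So $G_n$ has a $K_t$-minor with
probability at most $(t+1)^{2n}\exp(-t^2n^{-1/2}/10)=o(1)$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
The proof of Proposition~\ref{prop:low} uses graphs with only
$O(t\log t)$ vertices. So, up to a constant factor, the largest boxicity
among graphs with no $K_t$-minor is already attained by graphs of this
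order.
\end{remark}

We conclude with posets. The \emph{dimension} of a poset is the least
number of linear extensions whose intersection is the poset. The
\emph{adjacency poset} of $G$ has two copies $v',v''$ of each vertex $v$,
with $u'<v''$ exactly when $uv$ is an edge. Its dimension is at most
$2\,\bo(G)+\chi(G)+4$~\cite{EJ13}, and $\chi(G)=O(t\sqrt{\log t})$ when
$G$ has no $K_t$-minor, by Theorem~\ref{th:known}(a). Together with
Theorem~\ref{th:up} and the proof of Proposition~\ref{prop:low}, this
gives the following. Both upper bounds were previously
$O(t^2\log t)$~\cite{EW18}.

\begin{cor}
The maximum dimension of a poset whose comparability graph has no
$K_t$-minor is $\Theta(t\log t)$. The adjacency poset of a graph with no
$K_t$-minor has dimension $O(t\log t)$.
\end{cor}

\end{document}
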